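\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Rig}{\mathcal{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Characteristic-Dependent Rigidity of Zero-One Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Valiant-rigidity of zero-one matrices is shown to depend on the characteristic of the field,
and the dependence can be prescribed. For every set $P$ of primes, there are $N\times N$
zero-one matrices that have rank $o(N)$ in the characteristics belonging to $P$, but need
$N^{2-o(1)}$ changes to lose a constant fraction of their rank over any other field.
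Reduction modulo a prime can also increase rigidity, although it never increases rank.
Specifically, there are zero-one matrices that reach rank $N/2$ over the rationals after
$O(N)$ changes, but need $\Omega(N^{3/2}/\log N)$ changes to reach rank $0.99N$ modulo a
given prime. At lower ranks, an explicit construction keeps a polynomial gap in this
direction even when the target rank modulo the prime is larger by any constant factor.
\end{abstract}

\section{Introduction}

Matrix rigidity is a topic in algebraic complexity theory that measures how many entries of
a matrix must be changed in order to make its rank small. It was introduced as a method for
proving lower bounds on linear circuits.

A matrix of zeros and ones can be read over every field, and its rank may vary greatly with
the characteristic. However, a matrix of full rank may be only a few changes away from a
matrix of low rank, so a gap in rank need not give a gap in rigidity. This raises two
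questions. Can a sequence of zero-one matrices be rigid, in the sense needed for circuit
lower bounds, in one characteristic and not in another? And, since rank can only fall under
reduction modulo a prime, is rigidity modulo a prime controlled by rigidity over $\Q$?

In this paper, we answer the first question affirmatively and the second negatively.
We first construct matrices that are rigid when the characteristic lies outside a given set
of primes (Theorem~\ref{thm:out}), and have low rank when it lies inside the set
(Theorem~\ref{thm:out-low}). The set can be arbitrary, and the rigidity can be nearly
quadratic (Corollary~\ref{cor:any}). We then construct matrices that are rigid when the
characteristic lies inside a given finite set (Theorem~\ref{thm:in}), but lose half of their
rank after linearly many changes over $\Q$ and in all remaining characteristics
(Theorem~\ref{thm:in-low}). Finally, we show that a polynomial gap of this second kind can
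survive any constant factor of slack in the target rank (Corollary~\ref{cor:slack}).

Two limitations should be noted. The matrices in Theorems~\ref{thm:out} and~\ref{thm:in} are
found by counting, so they do not solve the problem of constructing explicit rigid matrices.
Also, we do not obtain a sequence that is Valiant-rigid modulo a prime and fails to be
Valiant-rigid over $\Q$. Theorems~\ref{thm:in} and~\ref{thm:in-low} reach Valiant's range of
parameters but separate the target ranks only by a factor near two, while
Corollary~\ref{cor:slack} separates them by any constant factor but at sublinear rank.
Whether both features can be had at once is left open.

\subsection{Background}

In 1977, Valiant~\cite{Valiant} showed that sufficiently rigid matrices cannot be computed by
linear circuits of linear size and logarithmic depth, and that most matrices are rigid.
Pudl\'ak and R\"odl~\cite{PudlakRodl} showed that most zero-one matrices are rigid over the
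reals. The classical explicit bounds have order $(N^2/r)\log(N/r)$ at target rank
$r$~\cite{Friedman,SSS}. Recent work~\cite{CharRigid} improves on them by a logarithmic
factor over finite fields at ranks below $\sqrt N$. Surveys can be found
in~\cite{Lokam,Ramya}.

The dependence of rigidity on the field was studied by Babai and Kivva~\cite{BabaiKivva},
who found a gap of a factor $3/2-o(1)$ between changes made in the field of definition and
changes made in an extension field. The questions above are the counterparts of their problem
for a change of characteristic.

Dvir and Edelman~\cite{DvirEdelman} observe that an integer matrix can be much more rigid
over $\Q$ than over a finite field, simply because its rank can drop. The standard example
is the matrix of inner products modulo two. It has rank $\log N$ in characteristic two, and
rigidity $\Omega(N^2/r)$, for $r$ up to a constant fraction of $N$, in the other
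characteristics. Alman and Liang~\cite{AlmanLiang} obtained tight bounds for its $\pm1$
version at logarithmic target rank. However, Alman and Williams~\cite{AlmanWilliams} proved
that this matrix is not Valiant-rigid over any field. A direct count of the matrices of rank
$r$ modulo $p$ does not answer the first question either, since there are only $p^{O(Nr)}$ of
them, and comparing this with the number of nonrigid matrices reaches only target rank
$O(r)$. We are not aware of an earlier separation of characteristics in Valiant's sense, or
of an earlier asymptotic gap in which the rigidity modulo a prime is the larger one.

Several known ideas are used below. The proof of Lemma~\ref{lem:count} follows the counting
strategy of~\cite{PudlakRodl}, together with the linear independence argument that
R\'onyai, Babai, and Ganapathy~\cite{RBG} used to count zero patterns. We apply these to a
matrix with few random entries by choosing pivots one block at a time. The mechanism in
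Section~\ref{sec:in} is an arithmetic analogue of the failure of semicontinuity of rigidity
found by Kumar, Lokam, Patankar, and Sarma~\cite{KLPS}, with a prime in the role of the small
parameter. Ranks of completions of triangular patterns were determined by
Woerdeman~\cite{Woerdeman}, and large gaps between the ranks of completions in different
characteristics were used in index coding by Lubetzky and Stav~\cite{LubetzkyStav}.

\subsection{Matrix Rigidity}

In this section we fix the terminology. Logarithms are to base two, $I_n$ is the identity
matrix of order $n$, and $\otimes$ is the Kronecker product. We write $[n]=\{1,\dots,n\}$,
and $X[I,J]$ denotes the submatrix of $X$ with rows $I$ and columns $J$.

\begin{defn}
Let $M$ be an integer matrix, let $F$ be a field, and let $r\ge0$. The \emph{rigidity}
$\Rig^F_M(r)$ is the least number of nonzero entries in a matrix $S$ over $F$ such that
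$\rank_F(M-S)\le r$.
\end{defn}

\begin{defn}
A sequence of square matrices $M$, whose orders $N$ tend to infinity, is
\emph{Valiant-rigid} over $F$ if there are $\epsilon,\delta>0$ such that
$\Rig^F_M(\epsilon N)\ge N^{1+\delta}$ for all but finitely many members of the sequence.
\end{defn}

In particular, a sequence of matrices of rank $o(N)$ over $F$ is not Valiant-rigid over $F$.

\subsection{An Example}

A small example shows how changing entries can be more effective over $\Q$ than modulo a
prime. Let
\[
G=\begin{pmatrix}0&1&1\\1&0&1\\1&1&0\end{pmatrix},
\qquad
M(X)=\begin{pmatrix}X&I_3\\I_3&G\end{pmatrix}.
\]
Since $\det G=2$, we can take $X=G^{-1}$ over $\Q$, and then $M(X)$ has rank $3$.
In characteristic two, $G$ has rank $2$. Replacing $G$ by zero makes $M(X)$ nonsingular, so
$M(X)$ has rank at least $4$ for every $X$.

This does not yet concern rigidity, since changes may be made outside the corner $X$.
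The two constructions in Section~\ref{sec:in} are two ways of making such changes expensive.

\section{Preliminaries}

This section collects the lemmas that are needed in both of the later sections.

\begin{lem}\label{lem:basic}
Let $M$ and $M_0$ be integer matrices of the same size, let $F$ be a field, and let $F_0$ be
the algebraic closure of the prime field of $F$. Then:
\begin{enumerate}
\item[(a)] $\Rig^F_M(r)\ge\Rig^{F_0}_M(r)$.
\item[(b)] If $\rank_F(M-M_0)\le t$, then $\Rig^F_M(r)\ge\Rig^F_{M_0}(r+t)$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a set of positions containing the support of $S$. The condition $\rank(M-S)\le r$ is a
system of polynomial equations, with integer coefficients, in the entries of $S$ at these
positions. If it has a solution over $F$, then by the Nullstellensatz it has one over $F_0$.
This proves (a). Part (b) follows from $\rank(M_0-S)\le\rank(M-S)+t$.
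\end{proof}

The next lemma is a classical fact about projective geometries; see, for
example,~\cite{Smith}. We include the short proof.

\begin{lem}\label{lem:proj}
Let $p$ be a prime, let $d\ge2$, and let $h=(p^d-1)/(p-1)$. There is an $h\times h$ zero-one
matrix $H_{p,d}$ such that $|\det H_{p,d}|$ is a power of $p$, and whose rank in
characteristic $p$ is at most $d^{p-1}$.
\end{lem}

\begin{proof}
Choose a nonzero vector from each one-dimensional subspace of $\F_p^d$, and use these vectors
to index the rows and columns. Let the $(x,y)$ entry of $H=H_{p,d}$ be $1$ if
$\sum_i x_iy_i\ne0$, and $0$ otherwise.

Each row contains $p^{d-1}$ ones, and two distinct rows have $(p-1)p^{d-2}$ ones in common.
If $J$ is the all-ones matrix, then
\[
HH^{T}=p^{d-2}\bigl(I_h+(p-1)J\bigr).
\]
Hence $(\det H)^2=p^{(d-2)h}(1+(p-1)h)=p^{(d-2)h+d}$.

Modulo $p$, the $(x,y)$ entry equals $(\sum_i x_iy_i)^{p-1}$. Expanding the power writes $H$
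as a sum of $d^{p-1}$ matrices of rank at most one.
\end{proof}

\begin{lem}\label{lem:G}
Let $P$ be a finite set of primes and let $\eta>0$. There is a zero-one matrix $G$, of some
order $g$, that is nonsingular over every field whose characteristic is not in $P$, and has
rank at most $\eta g$ over every field whose characteristic is in $P$.
\end{lem}

\begin{proof}
Choose $d$ so large that $d^{p-1}\le\eta(p^d-1)/(p-1)$ for all $p\in P$. Let $G$ be the
Kronecker product of the matrices $H_{p,d}$ for $p\in P$, or the matrix $(1)$ if $P$ is
empty. The claims follow from Lemma~\ref{lem:proj}, since rank is multiplicative under
Kronecker products.
\end{proof}

Let $\mathcal D(h,b)$ be the set of block diagonal zero-one matrices with $h$ diagonal blocks,
each of order $b$. These matrices have order $N=hb$, and there are $2^{Nb}$ of them.
The following lemma shows that most of them are rigid at nearly full rank, even after an
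arbitrary fixed change of basis.

\begin{lem}\label{lem:count}
Let $0<\epsilon<1$, let $N=hb\ge2$, and suppose $b\ge16\epsilon^{-2}\log N$. Let $V$ be a
nonsingular $N\times N$ matrix over a field $F$, and let
\[
s=\left\lfloor\frac{\epsilon^2Nb}{24\log N}\right\rfloor .
\]
Call $D\in\mathcal D(h,b)$ \emph{bad} if $DV$ can be brought to rank at most $(1-\epsilon)N$
by changing at most $s$ entries. Then the fraction of bad matrices is at most
$2^{-\epsilon^2Nb/2}$.
\end{lem}

\begin{proof}
For each bad $D$, choose a set $\Sigma$ of exactly $s$ positions that contains the changed
entries. For $z\in F^{\Sigma}$, let $S(z)$ be the matrix with entries $z$ on $\Sigma$ and
zeros elsewhere, and define
\[
Y(D,z)=D-S(z)V^{-1}.
\]
The entries of $Y(D,z)$ have degree at most one in $z$. Since $D$ is bad, we can choose $z_D$
such that $Y=Y(D,z_D)$ has rank at most $(1-\epsilon)N$.

For $c=0,\dots,h$, let $\rho_c$ be the rank of the leading $cb\times cb$ submatrix of $Y$.
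We choose chains
\[
\varnothing=A_0\subseteq A_1\subseteq\dots\subseteq A_h,
\qquad
\varnothing=B_0\subseteq B_1\subseteq\dots\subseteq B_h,
\]
such that $A_c,B_c\subseteq[cb]$ both have size $\rho_c$ and $Y[A_c,B_c]$ is nonsingular.
To do this, extend $A_{c-1}$ to a basis of the rows of the leading $cb\times cb$ submatrix,
and extend $B_{c-1}$ to a basis of its columns. A row basis and a column basis of a matrix
always meet in a nonsingular submatrix.

Call a position $(i,j)$ in the $c$th diagonal block \emph{dependent} if $i\notin A_c$ and
$j\notin B_c$. At most $\rho_c-\rho_{c-1}$ rows of this block lie in $A_c$, and the same is
true of its columns and $B_c$. Put $u_c=\max\{0,\,b-\rho_c+\rho_{c-1}\}$. Then
$\sum_cu_c\ge N-\rho_h\ge\epsilon N$, so by the Cauchy--Schwarz inequality the number of
dependent positions is at least
\begin{equation}\label{eq:dependent}
\sum_{c=1}^h u_c^2\ \ge\ \frac{\epsilon^2N^2}{h}\ =\ \epsilon^2Nb .
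\end{equation}

Define the \emph{type} of $D$ to consist of $\Sigma$, the two chains, and the entries of $D$
at those positions of its diagonal blocks that are not dependent. There are at most $N^{2s}$
choices of $\Sigma$. A chain is determined by the stage, if any, at which each index enters
it, so there are at most $(h+1)^{2N}\le N^{4N}$ pairs of chains. By \eqref{eq:dependent}, the
number of types is at most
\begin{equation}\label{eq:types}
N^{2s+4N}\,2^{Nb-\epsilon^2Nb}.
\end{equation}

Next, we bound the number of bad matrices of one type. Let $D^{ij}$ be obtained from $D$ by
exchanging the values $0$ and $1$ at position $(i,j)$. Define the polynomial
\[
f_D(z)=\prod_{c=1}^{h}\ \prod_{(i,j)}
\det Y(D^{ij},z)\bigl[A_c\cup\{i\},\,B_c\cup\{j\}\bigr],
\]
where the inner product runs over the dependent positions of the $c$th block.
There are at most $N^2$ factors, each of degree at most $N$, so $f_D$ has degree at most
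$N^3$.

For a dependent position $(i,j)$ of the $c$th block, we have
\begin{equation}\label{eq:vanish}
\det Y(D,z_D)\bigl[A_c\cup\{i\},\,B_c\cup\{j\}\bigr]=0,
\end{equation}
because this is a minor of order $\rho_c+1$ in a submatrix of rank $\rho_c$. Replacing $D$ by
$D^{ij}$ changes this minor by $\pm\det Y(D,z_D)[A_c,B_c]$, which is nonzero.
Thus $f_D(z_D)\ne0$.

Now let $D'\ne D$ be a bad matrix of the same type. Let $c$ be the first block in which they
differ, and let $(i,j)$ be a position of that block at which they differ. This position is
dependent. Every other position in $(A_c\cup\{i\})\times(B_c\cup\{j\})$ lies outside the
diagonal blocks, or lies in an earlier block, or is a position of the $c$th block that is not
dependent. In each case $D$ and $D'$ agree there. Hence $D^{ij}$ and $D'$ agree on this whole
submatrix. Applying \eqref{eq:vanish} to $D'$ shows that the corresponding factor of $f_D$
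vanishes at $z_{D'}$. Thus $f_D(z_{D'})=0$.

It follows that the polynomials $f_D$ belonging to one type are linearly independent over
$F$. They have $s$ variables and degree at most $N^3$, so there are at most
$(N^3+1)^s\le N^{4s}$ of them. By \eqref{eq:types}, the fraction of bad matrices is at most
\[
N^{6s+4N}\,2^{-\epsilon^2Nb}.
\]
Our choices give $6s\log N\le\epsilon^2Nb/4$ and $4N\log N\le\epsilon^2Nb/4$, and the lemma
follows.
\end{proof}

\section{Rigidity for Characteristics Outside a Given Set}\label{sec:out}

In this section, we convert a gap in rank into a gap in rigidity. Let $H$ be an $h\times h$
zero-one matrix, let $D\in\mathcal D(h,b)$ have diagonal blocks $D_1,\dots,D_h$, and let
\begin{equation}\label{eq:M1}
M=D\,(H\otimes I_b).
\end{equation}
The $(c,c')$ block of $M$ is $H_{cc'}D_c$, so $M$ is a zero-one matrix of order $N=hb$.
We first show that $M$ can be made rigid over fields in which $H$ is nonsingular.
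Then we show that it inherits any drop in the rank of $H$, and choose $H$ to obtain the
desired set of characteristics.

\begin{thm}\label{thm:out}
Let $0<\epsilon<1$, let $N=hb\ge2$, and suppose $b\ge16\epsilon^{-2}\log N$. For every
$h\times h$ zero-one matrix $H$, there is a $D\in\mathcal D(h,b)$ such that the matrix $M$ in
\eqref{eq:M1} satisfies
\[
\Rig^F_M\bigl((1-\epsilon)N\bigr)\ >\ \frac{\epsilon^2Nb}{24\log N}
\]
for every field $F$ of characteristic at most $N$, including zero, over which $H$ is
nonsingular.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:basic}(a), it suffices to treat the algebraic closures of the prime fields.
At most $N$ of these have characteristic at most $N$. For each one over which $H$ is
nonsingular, apply Lemma~\ref{lem:count} with $V=H\otimes I_b$. The fraction of matrices $D$
that are bad for at least one of these fields is at most
\[
N\,2^{-\epsilon^2Nb/2}\ \le\ N^{1-8N}\ <\ 1 .
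\]
Any remaining $D$ has the stated property, since rigidity is an integer.
\end{proof}

The next theorem is the complementary statement for fields over which $H$ has low rank.

\begin{thm}\label{thm:out-low}
For every field $F$ and every $D\in\mathcal D(h,b)$, the matrix $M$ in \eqref{eq:M1}
satisfies $\rank_FM\le b\,\rank_FH$.
\end{thm}

\begin{proof}
The right-hand side is the rank of the factor $H\otimes I_b$.
\end{proof}

The following corollary answers the first question of the introduction. It shows that there
is no constraint at all on the set of positive characteristics in which a sequence of
zero-one matrices is Valiant-rigid.

\begin{cor}\label{cor:any}
Let $P$ be any set of primes. There is a sequence of zero-one matrices $M$, of orders
$N\to\infty$, such that the following hold for every field $F$ and every fixed
$0<\epsilon<1$.
\begin{enumerate}
\item[(a)] If the characteristic of $F$ is in $P$, then $\rank_FM=o(N)$.
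\item[(b)] If the characteristic of $F$ is not in $P$, then
$\Rig^F_M((1-\epsilon)N)\ge N^{2-o(1)}$.
\end{enumerate}
In particular, the sequence is Valiant-rigid over $F$ if and only if the characteristic of
$F$ is not in $P$.
\end{cor}

\begin{proof}
For each integer $t\ge2$, apply Lemma~\ref{lem:G} to the set of primes in $P$ that are at most
$t$, with $\eta=1/t$. Let $H$ be the resulting matrix and let $h$ be its order.
Choose $b\ge(th)^t$ so large that $b\ge16t^2\log(hb)$. Let $M$ be the matrix given by
Theorem~\ref{thm:out} with $1/t$ in place of $\epsilon$.

If $F$ has characteristic $p\in P$, then Theorem~\ref{thm:out-low} gives $\rank_FM\le N/t$
for all $t\ge p$. This proves (a).

Otherwise $H$ is nonsingular over $F$ for every $t$. For all large $t$, the characteristic of
$F$ is at most $N$ and $1/t\le\epsilon$. Since $t^2h\le b^{2/t}\le N^{2/t}$, we get
\[
\Rig^F_M\bigl((1-\epsilon)N\bigr)\ >\ \frac{N^2}{24\,t^2h\log N}
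\ \ge\ \frac{N^{2-2/t}}{24\log N}.
\]
This proves (b).
\end{proof}

For a single prime, the rank in the exceptional characteristic can be an arbitrarily small
power of $N$.

\begin{cor}\label{cor:one}
Let $p$ be a prime and let $0<\epsilon,\delta<1$. There is a sequence of zero-one matrices
$M$, of orders $N\to\infty$, that have rank $O(N^\delta\log^{p-1}N)$ in characteristic $p$,
and that satisfy
\[
\Rig^F_M\bigl((1-\epsilon)N\bigr)=\Omega\bigl(N^{1+\delta}/\log N\bigr)
\]
for every fixed field $F$ of characteristic other than $p$.
\end{cor}

\begin{proof}
Take $H=H_{p,d}$ from Lemma~\ref{lem:proj}, with $d\to\infty$, and let
$b=\lceil h^{\delta/(1-\delta)}\rceil$. Then $b=\Theta(N^\delta)$ and $d=O(\log N)$.
Apply Theorems~\ref{thm:out} and~\ref{thm:out-low}.
\end{proof}

\section{Rigidity for Characteristics Inside a Given Set}\label{sec:in}

The matrices of Section~\ref{sec:out} are always rigid in characteristic zero. To reverse the
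roles of the characteristics, a gap in rank is of no direct use, because the rank of an
integer matrix over $\Q$ is at least its rank modulo any prime. We use instead the fact that
rational changes may have denominators.

Throughout this section, $P$ is a nonempty finite set of primes. We give two constructions,
and prove a lower bound inside $P$ and an upper bound outside $P$ for each. The first has
linear target rank, and the second allows any constant ratio between the target ranks.

Fix $0<\epsilon<1/2$, and let $G$ be the matrix of order $g$ given by Lemma~\ref{lem:G} with
$\eta=\epsilon$. For a positive integer $b$, let $n=gb^2$, and index the rows and columns of
$n\times n$ matrices by triples $(x,u,v)\in[g]\times[b]\times[b]$. Let
$\widetilde G=G\otimes I_b\otimes I_b$.

Let $C$ be a zero-one matrix whose entries vanish unless the row and column have the same
first and third coordinates. Let $B$ be a zero-one matrix whose entries vanish unless the row
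and column have the same first and second coordinates. Define
\begin{equation}\label{eq:M2}
M=\begin{pmatrix}0&B\\ C&C\widetilde GB\end{pmatrix},
\end{equation}
which has order $N=2gb^2$. The entry of $C\widetilde GB$ in row $(x,u,v)$ and column
$(x',u',v')$ has only one term that can be nonzero, namely
\[
C_{(x,u,v),(x,u',v)}\;G_{xx'}\;B_{(x',u',v),(x',u',v')}.
\]
Thus $M$ is a zero-one matrix.

\begin{thm}\label{thm:in}
For all sufficiently large $b$, the matrices $B$ and $C$ can be chosen so that the matrix $M$
in \eqref{eq:M2} satisfies
\[
\Rig^F_M\bigl((1-\epsilon)N\bigr)\ >\
\frac{\epsilon^2}{96\sqrt{2g}}\cdot\frac{N^{3/2}}{\log N}
\]
for every field $F$ whose characteristic is in $P$.
\end{thm}

\begin{proof}
Let
\[
M_0=\begin{pmatrix}0&B\\ C&0\end{pmatrix}.
\]
After fixed permutations of its rows and columns, which do not affect rigidity, $M_0$ is an
arbitrary member of $\mathcal D(2gb,b)$. For large $b$, we have $b\ge64\epsilon^{-2}\log N$,
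and every prime in $P$ is at most $N$. Apply Theorem~\ref{thm:out} with $H=I_{2gb}$ and with
$\epsilon/2$ in place of $\epsilon$. This gives $B$ and $C$ such that
\[
\Rig^F_{M_0}\bigl((1-\epsilon/2)N\bigr)\ >\ \frac{\epsilon^2Nb}{96\log N}
\]
whenever the characteristic of $F$ is in $P$. Over such a field,
\[
\rank_F(M-M_0)\ \le\ \rank_F\widetilde G\ \le\ \epsilon n\ =\ \epsilon N/2 .
\]
The theorem follows from Lemma~\ref{lem:basic}(b), since $b=\sqrt{N/(2g)}$.
\end{proof}

The next theorem shows that this lower bound fails in every other characteristic, even at a
smaller target rank.

\begin{thm}\label{thm:in-low}
Let $F$ be a field whose characteristic is not in $P$, for example $\Q$. For every choice of
$B$ and $C$, the matrix $M$ in \eqref{eq:M2} satisfies
\[
\Rig^F_M(N/2)\ \le\ gN/2 .
\]
\end{thm}

\begin{proof}
Over $F$, the matrix $\widetilde G$ has the inverse $G^{-1}\otimes I_b\otimes I_b$, which has
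at most $gn=gN/2$ nonzero entries. Placing it in the upper left block of $M$ gives
\[
\begin{pmatrix}\widetilde G^{-1}&B\\ C&C\widetilde GB\end{pmatrix}
=\begin{pmatrix}\widetilde G^{-1}\\ C\end{pmatrix}
\begin{pmatrix}I_n&\widetilde GB\end{pmatrix},
\]
which has rank at most $n=N/2$.
\end{proof}

We turn to the second construction, which is explicit. Fix an integer $k\ge1$, and now let $G$
be the matrix of order $g$ given by Lemma~\ref{lem:G} with $\eta=1/(2k)$. For a positive
integer $m$, let $r=g^km$, and define the $r\times r$ matrices
\[
T_i=I_{g^{i-1}}\otimes G\otimes I_{g^{k-i}}\otimes I_m
\qquad(1\le i\le k).
\]
Let $K$ be the block matrix with blocks $K_{ij}$, for $0\le i,j\le k$, given by
\[
K_{ij}=
\begin{cases}
T_{i+1}T_{i+2}\cdots T_j&\text{if } i<j,\\
I_r&\text{if } i=j,\\
0&\text{if } i>j.
\end{cases}
\]
Each nonzero block is a Kronecker product of copies of $G$ and identity matrices, so $K$ is a
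zero-one matrix. The following rank inequality holds in the characteristics belonging to $P$.
It puts no condition on the blocks below the diagonal, and charges one unit for each change
made elsewhere.

\begin{lem}\label{lem:stair}
Let $F$ be a field whose characteristic is in $P$, and let $K'$ be any matrix over $F$ of the
same order as $K$. Let $e(K')$ be the number of positions, in the blocks $(i,j)$ with
$i\le j$, at which $K'$ and $K$ differ. Then
\[
\rank_FK'+e(K')\ \ge\ (k+\tfrac12)\,r .
\]
\end{lem}

\begin{proof}
Write $K'=\Lambda+U+E$ as follows. The matrix $\Lambda$ has identity blocks on the diagonal,
zero blocks above it, and the blocks of $K'$ below it. The matrix $U$ consists of the blocks
of $K$ strictly above the diagonal. The remainder $E$ then has exactly $e(K')$ nonzero
entries.

The matrix $\Lambda$ is nonsingular. For $i<k$, block row $i$ of $U$ has $T_{i+1}$ as a left
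factor, so its rank is at most $r/(2k)$. Block row $k$ of $U$ is zero. Hence $U$ has rank at
most $r/2$, and
\[
(k+1)r=\rank_F\Lambda\ \le\ \rank_FK'+r/2+e(K'). \qedhere
\]
\end{proof}

We now repeat rows and columns so that changes below the diagonal become cheap compared with
all other changes. Let $a\ge1$ and $w\ge2$ be integers. Form $\widehat K$ from $K$ by taking
$aw^{k-i}$ copies of every row in block row $i$, and $aw^{j}$ copies of every column in block
column $j$. Then $\widehat K$ is a square zero-one matrix of order
\begin{equation}\label{eq:order}
N=ar\,(1+w+\dots+w^k),
\end{equation}
and each entry of $K_{ij}$ occurs in it $a^2w^{k+j-i}$ times.

\begin{thm}\label{thm:stair}
If the characteristic of $F$ is in $P$, then
\[
\Rig^F_{\widehat K}(kr)\ \ge\ \tfrac12\,a^2w^kr .
\]
\end{thm}

\begin{proof}
Suppose that $L$ has rank at most $kr$ and differs from $\widehat K$ in $s$ positions.
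For each row and each column of $K$, choose one of its copies, uniformly and independently.
Let $K'$ be the submatrix of $L$ on the chosen rows and columns. It has rank at most $kr$, so
Lemma~\ref{lem:stair} gives $e(K')\ge r/2$ for every choice.

A position of $\widehat K$ that comes from a block $(i,j)$ with $i\le j$ is chosen with
probability $1/(a^2w^{k+j-i})\le1/(a^2w^k)$. Taking expectations gives
$r/2\le s/(a^2w^k)$.
\end{proof}

\begin{thm}\label{thm:stair-low}
If the characteristic of $F$ is not in $P$, then
\[
\Rig^F_{\widehat K}(r)\ \le\ k^2g^k\,a^2w^{k-1}r .
\]
\end{thm}

\begin{proof}
Let $W_0=I_r$ and $W_i=T_1\cdots T_i$. These matrices are nonsingular over $F$, and
$K_{ij}=W_i^{-1}W_j$ whenever $i\le j$. Replace every block with $i>j$ by $W_i^{-1}W_j$ as
well. The resulting matrix is the product of a block column and a block row, so it has rank
at most $r$. Repeating rows and columns does not increase its rank.

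For $i>j$, the new block is $(T_{j+1}\cdots T_i)^{-1}$. This is a Kronecker product of $i-j$
copies of $G^{-1}$ and identity matrices, so it has at most $g^kr$ nonzero entries. Each of
them occurs at most $a^2w^{k-1}$ times after the repetition. There are $k(k+1)/2\le k^2$ such
blocks.
\end{proof}

The following corollary answers the second question of the introduction. For no constant $k$
is the rigidity of zero-one matrices modulo $p$ at rank $kr$ bounded by $N^{o(1)}$ times their
rigidity over $\Q$ at rank $r$.

\begin{cor}\label{cor:slack}
Let $P$ be a nonempty finite set of primes, let $k\ge1$ be an integer, let $0<\alpha<1$, and
let $0<\gamma\le(1-\alpha)/k$. There are explicit zero-one matrices $M$ of orders
$N\to\infty$, and integers $r=\Theta(N^\alpha)$, such that
\begin{align*}
\Rig^F_M(kr)&=\Omega\bigl(N^{2-\alpha-k\gamma}\bigr)
&&\text{if the characteristic of $F$ is in $P$,}\\
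\Rig^F_M(r)&=O\bigl(N^{2-\alpha-(k+1)\gamma}\bigr)
&&\text{if the characteristic of $F$ is not in $P$.}
\end{align*}
The implied constants do not depend on $F$.
\end{cor}

\begin{proof}
For $t\to\infty$, take $M=\widehat K$ with
\[
m=\lceil t^\alpha\rceil,\qquad
w=\lceil t^\gamma\rceil,\qquad
a=\lceil t^{1-\alpha-k\gamma}\rceil .
\]
By \eqref{eq:order}, $N=\Theta(t)$. Hence $r=\Theta(N^\alpha)$, $w=\Theta(N^\gamma)$, and
$a^2w^kr=\Theta(N^{2-\alpha-k\gamma})$. Apply Theorems~\ref{thm:stair}
and~\ref{thm:stair-low}.
\end{proof}

\end{document}
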